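\documentclass[12pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\X{\mathcal X}
\newcommand\F{\mathcal F}
\newcommand\T{\mathcal T}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\sM{\mathsf M}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\sExt{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator\Quot{Quot}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
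\DeclareMathOperator\ext{ext}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Gr{Gr}

\begin{document}
\title[Wall-crossing on orbifolds and singular varieties]{Wall-crossing for Quot schemes on orbifolds and singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Gholampour and M.~Kool related the Euler characteristics of the Quot schemes of points of a sheaf $\F$ on a smooth 3-fold to those of $\sExt^1(\F,\O)$. We determine which spaces carry such a formula. We prove a multivariable version on every smooth 3-dimensional Deligne--Mumford stack with quasi-projective coarse space, with no Calabi--Yau or hard Lefschetz hypothesis. The power of the MacMahon function is replaced by a factor which depends on the $K$-theory class of each term.

We also prove converses. Among varieties of positive dimension, the formula holds for all sheaves of homological dimension $\leq 1$ exactly on smooth 3-folds and on curves with at most double points. On every singular Cohen--Macaulay 3-fold it fails for some rank 2 reflexive sheaf.
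\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a coherent sheaf on a variety\footnote{We work over $\C$. Varieties are integral and quasi-projective. A sheaf has homological dimension $\leq 1$ if it has a 2-term resolution by locally free sheaves.} $X$, and let $\Quot(\F,n)$ be the scheme of its quotients of length $n$. We collect the topological Euler characteristics in the series
$$
Z(\F) := \sum_{n=0}^\infty e\big(\Quot(\F,n)\big)\, q^n .
$$
On a smooth 3-fold we have $Z(\O_X) = M(q)^{e(X)}$, where $M(q) = \prod_{k>0}(1-q^k)^{-k}$ is the MacMahon function. The next result was proved for rank 2 reflexive sheaves in \cite[Thm.~1.2]{GK1} and in general in \cite[Thm.~1.1]{GK2}. For ideal sheaves of curves it is the DT/PT correspondence of J.~Stoppa and R.~P.~Thomas \cite{ST}. A Behrend weighted version for stable sheaves on Calabi--Yau 3-folds is due to S.~Beentjes and A.~Ricolfi \cite{BR}.

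\begin{theorem}[Gholampour--Kool] \label{GK}
Let $\F$ be a rank $r$ torsion free sheaf of homological dimension $\leq 1$ on a smooth projective 3-fold $X$. Then
\begin{equation} \label{GKeq}
Z(\F) = Z(\O_X)^r \, Z\big(\sExt^1(\F,\O_X)\big).
\end{equation}
\end{theorem}

This paper is about the hypothesis on $X$. We extend the theorem to all smooth 3-dimensional orbifolds, and we show that smoothness and dimension 3 cannot be given up, apart from one family of curves.

By an \emph{orbifold} we mean a connected, smooth, separated Deligne--Mumford stack $\X$ of finite type with quasi-projective coarse space $X$. The stabilizers $G_p$ are arbitrary finite groups and need not be generically trivial. Let $\dim \X = 3$. Let $\Gamma$ be the Grothendieck group of 0-dimensional sheaves on $\X$ modulo two kinds of relations:
\begin{itemize}
\item the fibres of a flat family over a smooth connected curve, with support finite over the curve, have the same class;
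\item $\cQ$ and $\cQ \otimes \omega_\X$ have the same class.
\end{itemize}
The degree $\deg \cQ := \sum_p \dim \cQ_p / |G_p|$ and the duality $\cQ^D := \sExt^3(\cQ,\O_\X)$ descend to $\Gamma$. We now put
$$
Z(\F) := \sum_{\alpha \in \Gamma} e\big(\Quot(\F,\alpha)\big)\, q^\alpha ,
$$
an element of the monoid ring of effective classes, completed by degree. There is a unique homomorphism $\sM$ from $K(\X)$ to the units of this ring such that
$$
\sM(\cE) = Z(\cE) \quad \text{for every locally free sheaf } \cE .
$$
Its value on a 0-dimensional sheaf depends only on the class of the sheaf in $\Gamma$ (Lemma \ref{Mlemma}). This homomorphism takes the place of the MacMahon function.

\begin{theorem} \label{main}
Let $\F$ be a coherent sheaf of homological dimension $\leq 1$ on a 3-dimensional orbifold $\X$. Then
\begin{equation} \label{maineq}
Z(\F) = \sM(\F) \sum_{\alpha \in \Gamma} e\big(\Quot(\sExt^1(\F,\O_\X),\alpha^D)\big)\, \frac{q^\alpha}{\sM(\alpha)} .
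\end{equation}
When $\F$ is reflexive, the sum is finite.
\end{theorem}

If $\X$ is a variety, then $\Gamma = \Z$, $\sM(\F) = M(q)^{re(X)}$ and $\sM(\alpha)=1$, so we recover Theorem \ref{GK}. In general the denominators $\sM(\alpha)$ cannot be omitted, as $[\C^3/\mu_3]$ already shows (Section \ref{toric}). They do disappear in the following two cases.

\begin{corollary} \label{cor}
Let $\X,\F$ be as in Theorem \ref{main} and let $r$ be the rank of $\F$.
\begin{enumerate}
\item Suppose that, for all $p$, every $g \in G_p$ with determinant 1 on $T_p\X$ has 1 as an eigenvalue. Then $\sM(\alpha) = 1$ for all $\alpha \in \Gamma$.
\item Suppose all $G_p$ are abelian, and let $X_m \subset X$ be the locus where $|G_p| = m$. After the specialization $q^\alpha \mapsto q^{\deg \alpha}$,
$$
Z(\F) = \prod_{m} M(q^{1/m})^{r e(X_m)} \cdot Z\big(\sExt^1(\F,\O_\X)\big).
$$
\end{enumerate}
\end{corollary}

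Equation \eqref{GKeq} makes sense on any variety. Our second theorem says where it is true.

\begin{theorem} \label{varieties}
Let $X$ be a variety of positive dimension.
\begin{enumerate}
\item Equation \eqref{GKeq} holds for all sheaves of homological dimension $\leq 1$ if and only if $X$ is a smooth 3-fold, or a curve all of whose singularities are of type $y^2 = x^k$.
\item Modulo $q^4$, it holds for all such sheaves on every $X$.
\item If $X$ is a singular Cohen--Macaulay 3-fold, then it fails at order $q^4$ for some rank 2 reflexive sheaf of homological dimension 1.
\end{enumerate}
\end{theorem}

One could still hope that other correction factors would rescue the formula on singular stacks, or in other dimensions, or without the relation $\cQ \sim \cQ \otimes \omega_\X$. Our third theorem rules this out locally. Let $(A,\m)$ be a complete local Noetherian $\C$-algebra with residue field $\C$, acted on by a finite group $G$. Let $R(G)$ be the representation ring. A \emph{colouring} assigns a variable $q_\sigma$ to each irreducible representation $\sigma$, where several representations may share a variable. A $G$-equivariant $A$-module $F$ then has a series $Z(F) = \sum_{\beta \in R(G)} e(\Quot(F,\beta))\, q^\beta$, where $q^{\sum n_\sigma \sigma} = \prod q_\sigma^{n_\sigma}$.

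\begin{theorem} \label{sharp}
Suppose $A$ is reduced of dimension $\geq 2$, and fix a colouring. The following are equivalent.
\begin{enumerate}
\item There are power series $w_\beta$ such that
$$
Z(F) = \frac{Z(E_0)}{Z(E_1)} \sum_{\beta} e\big(\Quot(\Ext^1_A(F,A),\beta^*)\big)\, w_\beta
$$
for every equivariant exact sequence $0 \to E_1 \to E_0 \to F \to 0$ with $E_0,E_1$ free of finite rank and $\Ext^1_A(F,A)$ of finite length.
\item $A \cong \C[\![x,y,z]\!]$, and $q_\sigma = q_{\sigma \otimes \omega}$ for all $\sigma$, where $\omega = \Lambda^3(\m/\m^2)$.
\end{enumerate}
\end{theorem}

\subsection{Idea of proof}
Like \cite{ST,GK1,GK2}, we work in the motivic Hall algebra of D.~Joyce, M.~Kontsevich and Y.~Soibelman \cite{Joy,KS}. We follow the treatment of T.~Bridgeland \cite{Bri1,Bri2,Bri3}. There are three steps.
\begin{enumerate}
\item Over any local ring, the Quot schemes on the two sides are related by a twisted conjugation by the stack $1_\T$ of all finite length modules. On Euler characteristics this conjugation is controlled by the failure of $\dim\Hom - \dim\Ext^1$ to be symmetric.
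\item On a Calabi--Yau orbifold this failure is the Euler form, so integration respects the Lie bracket. On other orbifolds the failure is not a numerical invariant, and integration does not respect the bracket. However, we only need brackets with $\log 1_\T$. This element is invariant under $\otimes\,\omega$, which allows us to absorb the twist in Serre duality.
\item Conversely, a formula for all sheaves forces the same failure, measured against simple modules, to be numerical. A few explicit modules then pin down the local ring and the colouring.
\end{enumerate}

\begin{remark}[DT/PT]
Let $\F$ be the ideal sheaf of a Cohen--Macaulay curve in $\X$. As in \cite[Sect.~1]{GK2}, the quotients in \eqref{maineq} dualize to the PT pairs $I^\bullet$ on this curve, and $[I^\bullet] = [\F] - \alpha$. So Theorem \ref{main} gives an Euler characteristic DT/PT correspondence on any 3-dimensional orbifold, in which each pair carries its own factor $\sM(I^\bullet)$. Beentjes, J.~Calabrese and J.~Rennemo \cite{BCR} proved the orbifold DT/PT correspondence for multi-regular classes on hard Lefschetz Calabi--Yau orbifolds. See \cite{Lin} for the orbifold vertex.
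\end{remark}

\begin{remark}[Nagao, Fei]
For quivers with potential, the substitution $q^\alpha \mapsto q^\alpha/\sM(\alpha)$ is known as the DT transformation \cite{KS,Nag,Bri3}. Its description by conjugation in the Hall algebra comes from these papers. The closest statement to \eqref{maineq} that we know is J.~Fei's formula for the $F$-polynomial of an Auslander--Reiten translate over a finite-dimensional Jacobian algebra \cite[Thm.~2.1]{Fei}. These results all belong to the Calabi--Yau setting.
\end{remark}

\section{Moduli spaces}

\subsection{Modules} \label{modules}
Let $(A,\m)$, $G$ and a colouring be as in the introduction, with no further condition on $A$. Put $V := \m/\m^2$. A \emph{module} is a finitely generated module over $A \rtimes G$. The symbols $\Hom$, $\Ext$ without subscript refer to this algebra, and $\hom$, $\ext$ are their dimensions. We regard representations of $G$ as modules killed by $\m$. The irreducible ones are the simple modules.

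A finite length module $Q$ has a class $[Q] \in R(G)$ and a dual module $Q^\vee := \Hom_\C(Q,\C)$. We write $\langle\,\cdot\,,\cdot\,\rangle$ for the standard pairing on $R(G)$. A module of class $\beta$ is killed by $\m^{\dim\beta}$, so $\Quot(F,\beta)$ is a projective scheme for every module $F$.

Localization for the $\C^*$-action scaling one summand gives $Z(F \oplus F') = Z(F)Z(F')$. Hence $U \mapsto Z(A \otimes U)$ extends to a homomorphism
$$
\sM : R(G) \longrightarrow \Z[\![q]\!]^\times ,
$$
where $q$ stands for the collection of all variables. Every module which is free over $A$ has the form $A \otimes U$. Throughout, for a map $\phi : A \otimes U_1 \to A \otimes U_0$ with $A$-linear dual $\phi^*$, we write
\begin{equation} \label{data}
F := \coker \phi, \qquad N := \coker \phi^*, \qquad \lambda := [U_0]-[U_1].
\end{equation}
If $\phi$ is injective, then $N = \Ext^1_A(F,A)$.

\subsection{Ext groups}
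The first lemma plays the role of \cite[Lem.~4.10]{ST}.

\begin{lemma} \label{index}
For every finite length module $Q$, we have $\hom(F,Q) - \hom(N,Q^\vee) = \langle \lambda,[Q]\rangle$.
\end{lemma}
\begin{proof}
The map $\Hom(A \otimes U_0,Q) \to \Hom(A \otimes U_1,Q)$ has kernel $\Hom(F,Q)$. Its cokernel is $(N \otimes_A Q)^G$, which is dual to $\Hom(N,Q^\vee)$.
\end{proof}

For finite length modules $Q,Q'$ we define
$$
t(Q,Q') := \hom(Q,Q') - \ext^1(Q,Q'), \qquad \delta(Q,Q') := t(Q,Q') - t(Q',Q).
$$
We single out two cases. In each we specify an autoequivalence $\nu$ of the category of modules and two elements $\omega,\Delta \in R(G)$.
\begin{itemize}
\item[(a)] $A = \C[\![x,y,z]\!]$ and $G$ is arbitrary. Here $\omega = \Lambda^3V$, $\nu Q = Q \otimes \omega^{-1}$ and $\Delta = \sum_i (-1)^i \Lambda^i V$.
\item[(b)] $A = \C[\![x,y]\!]/(y^2-g(x))$ with $g(0)=0$, and $G$ is trivial. Here $\nu$ is pull-back by $y \mapsto -y$, $\omega = 1$ and $\Delta = 0$.
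\end{itemize}
Case (b) includes smooth curves, by taking $g(x)=x$.

\begin{lemma} \label{serre}
In cases \textup{(a)} and \textup{(b)}, all finite length modules $Q,Q'$ satisfy
$$
t(Q',Q) - t(\nu Q,Q') = \langle \Delta [Q'],[Q] \rangle .
$$
\end{lemma}
\begin{proof}
(a) Choose coordinates in which $G$ acts linearly. By Serre duality, $\Ext^i(Q',Q)$ is dual to $\Ext^{3-i}(\nu Q,Q')$. So the left hand side equals $\sum_i (-1)^i \ext^i(Q',Q)$. This is additive in $Q'$, and for simple $Q'$ the Koszul resolution gives the right hand side.

(b) Let $L = \Hom_\C(Q',Q)$. Write $x,y$ for the operators on $L$ coming from $Q$, and $x',y'$ for those coming from $Q'$. All four commute. An extension of $Q'$ by $Q$ with a chosen linear splitting is given by the off-diagonal blocks $(a,b) \in L^2$ of the two coordinates. The relations $xy=yx$ and $y^2=g(x)$ say that $(a,b)$ lies in the kernel of
$$
\Phi = \begin{pmatrix} y'-y & x-x' \\ -h & y+y' \end{pmatrix}, \qquad h = \frac{g(x)-g(x')}{x-x'} \in \C[\![x,x']\!].
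$$
Changing the splitting gives a map $L \to \ker\Phi$ with kernel $\Hom(Q',Q)$ and cokernel $\Ext^1(Q',Q)$. Hence $t(Q',Q) = \operatorname{rk}\Phi - \dim L$. Now make the same computation for $t(\nu Q,Q')$ on $\Hom_\C(Q,Q') = L^*$, and transpose. The result is $t(\nu Q,Q') = \operatorname{rk}\Phi' - \dim L$, where
$$
\Phi' = \begin{pmatrix} -(y+y') & -h \\ x'-x & y'-y \end{pmatrix}
$$
acts on $L^2$. Swapping the rows, swapping the columns, and negating the second column turns $\Phi'$ into $\Phi$.
\end{proof}

\subsection{From local to global}
Let $\X$ be a 3-dimensional orbifold. It has a generating sheaf, and every coherent sheaf on it has a finite locally free resolution \cite[Sect.~4, 5]{Kre}. The 0-dimensional quotients of bounded degree of a given sheaf form a scheme of finite type \cite{OS}. In particular, only finitely many effective classes in $\Gamma$ have degree below a given bound.

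The completion of $\X$ at $p \in X$ is $[\Spec A/G_p]$, with $A$ as in case (a). Give two irreducible representations of $G_p$ the same colour when they differ by a power of $\omega$. Then $q_\sigma \mapsto q^{[\sigma]}$ maps local series to global series. We write $Z_p$ and $\sM_p$ for the images of the series of Section \ref{modules}.

The next lemma is standard; compare \cite[Sect.~2.2]{GK2}. It applies to orbifolds, and also to arbitrary varieties with $\Gamma = \Z$. Let $w(\alpha)$, for effective $\alpha$, be series of order $\geq \deg\alpha$ with $w(0)=1$ and $w(\alpha+\alpha') = w(\alpha)w(\alpha')$. Put $Z^w(\F) = \sum_\alpha e(\Quot(\F,\alpha))\,w(\alpha)$. Define $Z^w_p(\F)$ in the same way using only quotients supported at $p$.

\begin{lemma} \label{euler}
For every coherent sheaf $\F$, we have $\log Z^w(\F) = \int_X \log Z^w_p(\F)\, de$.
\end{lemma}
\begin{proof}
Work modulo terms of degree above a fixed bound. The function $p \mapsto Z_p^w(\F)-1$ is the push-forward of a constructible function along the support map, so it is constructible. Choose a finite stratification $X = \bigsqcup X_i$ such that $Z_p^w(\F)$ has a constant value $a_i$ on $X_i$. A 0-dimensional quotient is a finite collection of non-zero punctual quotients at distinct points. The space of $k$-element subsets of $X_i$ has Euler characteristic $\binom{e(X_i)}{k}$. Therefore
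\[
Z^w(\F) = \prod_i \sum_k \binom{e(X_i)}{k}(a_i-1)^k = \prod_i a_i^{e(X_i)}. \qedhere
\]
\end{proof}

\begin{lemma} \label{Mlemma}
The homomorphism $\sM$ of the introduction exists and satisfies
\begin{equation} \label{Mlocal}
\log \sM(\xi) = \int_X \log \sM_p(\xi|_p)\, de ,
\end{equation}
where $\xi|_p \in R(G_p)$ is the $K$-theoretic restriction of $\xi \in K(\X)$. For a 0-dimensional sheaf $\cQ$, the series $\sM(\cQ)$ depends only on the class of $\cQ$ in $\Gamma$. If $\cQ$ is supported at $p$ and has class $\beta \in R(G_p)$, then $\sM(\cQ) = \sM_p(\Delta\beta)$.
\end{lemma}
\begin{proof}
The right hand side of \eqref{Mlocal} is additive in $\xi$. By Lemma \ref{euler} it equals $\log Z(\cE)$ when $\xi$ is the class of a locally free sheaf $\cE$. This proves the first claim.

Tensoring with $\omega_\X$ identifies $\Quot(\cE,\alpha)$ with $\Quot(\cE \otimes \omega_\X,\alpha)$, so $\sM(\xi \otimes \omega_\X) = \sM(\xi)$. Next take a flat family over a smooth connected curve $C$, and resolve it by locally free sheaves $\cE_i$ on $\X \times C$. This restricts to a resolution of each fibre. The representations $\cE_i|_{(p,c)}$ of $G_p$ do not depend on $c \in C$, so $\sM$ is constant in the family by \eqref{Mlocal}.

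Finally, if $\cQ$ is supported at $p$, its restriction to $p$ is $\Delta\beta$ by the Koszul resolution. Its restriction to any other point is zero.
\end{proof}

\section{Hall algebra calculation} \label{hall}

In this section we prove Theorem \ref{main}. Until Section \ref{integration}, the ring $A$, the group $G$ and the colouring are arbitrary.

\subsection{Regular elements}
Let $\T = \bigsqcup_\beta \T_\beta$ be the stack of finite length modules. We use its completed motivic Hall algebra
$$
H(\T) := \prod_\beta K(\mathrm{St}/\T_\beta) \otimes \Q ,
$$
as in \cite{Bri1,Bri3}. Up to dimension $n$, this is the Hall algebra of the finite-dimensional algebra $(A/\m^n) \rtimes G$. In a product $u * u'$ the submodule comes from $u$ and the quotient from $u'$. The unit $1$ is the class of the zero module, and $1_\T$ is the class of the identity of $\T$. The Lefschetz class $\LL$ and all $\LL^n-1$ act invertibly. Over $\Q[\LL^{\pm1},(\LL^n-1)^{-1}]$, each graded piece is spanned by classes $[U]$ of finite type schemes $U \to \T_\beta$. The virtual Poincar\'e polynomial, weighted by $q^\beta$ on $\T_\beta$, gives a linear map
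$$
P : H(\T) \longrightarrow \Q(z)[\![q]\!].
$$
It is normalized so that $\LL$ maps to $z^2$, and $z=1$ gives the Euler characteristic of a scheme.

An element is \emph{regular} if each graded piece is a combination of classes of schemes with coefficients in $\Q[\LL^{\pm1},[\PP^n]^{-1} : n \geq 1]$. Let $\psi$ be a $\Q[\![q]\!]$-valued function on $\T$, with coefficients constructible on each $\T_\beta$, such that $q^{[Q]}$ divides $\psi(Q)$. For regular $u$, we define $\int_u \psi$ by linearly extending
$$
\int_{f(\LL)[U]} \psi := f(1) \int_U \psi \, de .
$$
This does not depend on the expression chosen for $u$. Indeed, it can be computed by restricting $u$ to the level sets of each coefficient of $\psi$, taking virtual Poincar\'e polynomials, and putting $z=1$. We set
$$
I(u) := \int_{Q \in u} q^{[Q]} = P(u)|_{z=1}, \qquad \{u,u'\} := \frac{u*u'-u'*u}{\LL-1}.
$$
The following is the argument of \cite[Sect.~6, 7]{Bri1}, stopped before Serre duality is used.

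\begin{lemma} \label{bracket}
If $u,u'$ are regular, so are $u*u'$ and $\{u,u'\}$. Moreover $I(u*u') = I(u)I(u')$ and
$$
\int_{\{u,u'\}} \psi = \int_{Q' \in u'} \int_{Q \in u} b_\psi(Q,Q'),
$$
where
\begin{align*}
b_\psi(Q,Q') := {}& \big(\hom(Q,Q')-\hom(Q',Q)\big)\,\psi(Q \oplus Q') \\
&+ \int_{\PP\Ext^1(Q',Q)} \psi\, de - \int_{\PP\Ext^1(Q,Q')} \psi\, de
\end{align*}
and $\psi$ is evaluated on the middle terms of the extensions. For $\psi(Q) = q^{[Q]}$, we have $b_\psi(Q,Q') = \delta(Q,Q')\,q^{[Q]+[Q']}$.
\end{lemma}
\begin{proof}
We may take $u=[U]$ and $u'=[U']$ for schemes $U,U'$. The stack $U*U'$ maps to $U \times U'$, with fibre $[\Ext^1(Q',Q)/\Hom(Q',Q)]$ over $(Q,Q')$. Choose a stratification $U \times U' = \bigsqcup S$ such that $\Hom$ and $\Ext^1$, in both directions, form vector bundles on each stratum. Separating split from non-split extensions gives
\begin{equation} \label{product}
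[U]*[U'] = \sum_S \LL^{-\hom(Q',Q)} \Big( [S] + (\LL-1)\big[\PP\Ext^1(Q',Q)|_S\big] \Big),
\end{equation}
where $S$ maps to $\T$ by direct sum. The formula for $[U']*[U]$ contains the same classes $[S]$. All claims follow by subtracting, dividing by $\LL-1$, and putting $\LL=1$ in the coefficients.
\end{proof}

\subsection{The wall-crossing identity}
For a module $F$, let $\Hom(F,\cdot) \in H(\T)$ be the class of the stack of pairs $(Q, F \to Q)$. Let $\Quot(F)$ be the class of $\bigsqcup_\beta \Quot(F,\beta)$. It is regular, and $I(\Quot(F)) = Z(F)$. Factoring a map through its image gives the identity of Reineke and Bridgeland \cite{Bri2}
\begin{equation} \label{reineke}
\Hom(F,\cdot) = \Quot(F) * 1_\T .
\end{equation}
The duality $Q \mapsto Q^\vee$ induces an anti-automorphism $u \mapsto u^\vee$ of $H(\T)$, which fixes $1_\T$. For $\lambda \in R(G)$, let $s_\lambda$ be the automorphism which multiplies the piece of class $\beta$ by $\LL^{\langle\lambda,\beta\rangle}$. It preserves regular elements and their integrals.

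\begin{lemma} \label{wall}
For $F,N,\lambda$ as in \eqref{data}, we have $\Hom(F,\cdot) = s_\lambda(\Hom(N,\cdot)^\vee)$ and
$$
\Quot(F) = s_\lambda(1_\T) * s_\lambda\big(\Quot(N)^\vee\big) * 1_\T^{-1}.
$$
\end{lemma}
\begin{proof}
Stratify $\T_\beta$ by the rank of the map in the proof of Lemma \ref{index}. On each stratum, $\Hom(F,Q)$ and $\Hom(N,Q^\vee)$ form vector bundles whose ranks differ by $\langle\lambda,\beta\rangle$. This gives the first identity. The second follows from \eqref{reineke} for $F$ and its dual $\Hom(N,\cdot)^\vee = 1_\T * \Quot(N)^\vee$ for $N$.
\end{proof}

Put $\eta := \log 1_\T$ and $\epsilon := (\LL-1)\eta$, with graded pieces $\epsilon_\beta$. Consider the operator
\begin{equation} \label{Ddef}
\cD_\lambda(u) := s_\lambda(\eta)*u - u*\eta = \{\epsilon,u\} + \sum_\beta \frac{\LL^{\langle\lambda,\beta\rangle}-1}{\LL-1}\, \epsilon_\beta * u .
\end{equation}
Left and right multiplications commute, so
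\begin{equation} \label{expD}
\exp(\cD_\lambda)(u) = s_\lambda(1_\T)*u*1_\T^{-1}.
\end{equation}
We write $m_\lambda := \exp(\cD_\lambda)(1) = s_\lambda(1_\T)*1_\T^{-1}$. The regularity of $\epsilon$ below is a case of Joyce's no-poles theorem \cite[Thm.~8.7]{Joy}. In our situation it has a short direct proof.

\begin{lemma} \label{nopoles}
The element $\epsilon$ is regular, and each $\cD_\lambda$ preserves regular elements. For all $\lambda \in R(G)$, we have $I(m_\lambda) = \sM(\lambda)$.
\end{lemma}
\begin{proof}
If $\lambda$ is the class of a representation $U$, then $m_\lambda = \Quot(A \otimes U)$ by Lemma \ref{wall} with $U_1=0$. Take $U$ to be the sum of all irreducible representations, so that $\langle\lambda,[Q]\rangle$ is the length of $Q$. Let $\epsilon_k$ be the part of $\epsilon$ of length $k$. Then $\cD_\lambda = \sum_{k \geq 1} \cD^{(k)}$, where
$$
\cD^{(k)}(u) = \{\epsilon_k,u\} + [\PP^{k-1}]\,\epsilon_k*u .
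$$
The length $n$ part of the regular element $m_\lambda$ is $[\PP^{n-1}]\,\epsilon_n$ plus a rational combination of terms $\cD^{(k_1)} \cdots \cD^{(k_j)}(1)$ with all $k_i<n$. By induction on $n$ and Lemma \ref{bracket}, these terms are regular. Hence $\epsilon_n$ is regular. The claim about $\cD_\lambda$, for any $\lambda$, now follows from \eqref{Ddef}.

We have $m_{\lambda+\mu} = s_\mu(m_\lambda)*m_\mu$, so $\lambda \mapsto I(m_\lambda)$ is a homomorphism. It agrees with $\sM$ on representations, and hence on $R(G)$.
\end{proof}

\subsection{Integration} \label{integration}

\begin{theorem} \label{local}
Suppose we are in case \textup{(a)} or \textup{(b)}, and $q_\sigma = q_{\sigma\otimes\omega}$ for all $\sigma$. For $F,N,\lambda$ as in \eqref{data}, we have
$$
Z(F) = \sum_\beta e\big(\Quot(N,\beta^*)\big)\, q^\beta\, \sM(\lambda-\Delta\beta).
$$
\end{theorem}
\begin{proof}
We may assume that the colours are exactly the orbits of $\otimes\,\omega$, since the other cases are specializations. Then $q^\beta = q^{\beta'}$ if and only if $\beta-\beta' \in (1-\omega)R(G)$.

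\medskip\noindent\textbf{Step 1:} The autoequivalence $\nu$ induces an automorphism of $H(\T)$. It fixes $1_\T$, and therefore $\epsilon$. Since $q^{[\nu Q]} = q^{[Q]}$, every constructible function $f$ satisfies
\begin{equation} \label{invariance}
\int_{Q \in \epsilon} f(Q)\, q^{[Q]} = \int_{Q \in \epsilon} f(\nu Q)\, q^{[Q]} .
\end{equation}
In particular, the series
$$
\gamma := \int_{Q \in \epsilon} [Q]\, q^{[Q]} \in R(G) \otimes \Q[\![q]\!]
$$
satisfies $\omega\gamma = \gamma$. It follows that $\langle\Delta\beta,\gamma\rangle$ depends only on the monomial $q^\beta$. So we can define a continuous linear operator on $\Q[\![q]\!]$ by
$$
\partial_\lambda(q^\beta) := \langle\lambda-\Delta\beta,\gamma\rangle\, q^\beta .
$$
It raises the order, because $\gamma$ has no constant term.

\medskip\noindent\textbf{Step 2:} We claim that $I \circ \cD_\lambda = \partial_\lambda \circ I$ on regular elements. Let $u$ be regular of class $\beta$. By \eqref{Ddef} and Lemma \ref{bracket},
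$$
I(\cD_\lambda u) = q^\beta \int_{Q' \in u} \int_{Q \in \epsilon} \Big( \langle\lambda,[Q]\rangle + t(Q,Q') - t(Q',Q) \Big)\, q^{[Q]} .
$$
Apply \eqref{invariance} to the middle term only. This replaces $t(Q,Q')$ by $t(\nu Q,Q')$. By Lemma \ref{serre}, the expression in brackets becomes $\langle\lambda-\Delta\beta,[Q]\rangle$. The claim follows.

\medskip\noindent\textbf{Step 3:} By Step 2 and Lemma \ref{nopoles}, $\exp(\partial_\mu)(1) = \sM(\mu)$ for all $\mu \in R(G)$. The definition of $\partial_\lambda$ gives $\partial_\lambda(q^\beta f) = q^\beta\,\partial_{\lambda-\Delta\beta}(f)$ for every series $f$. Hence
$$
\exp(\partial_\lambda)(q^\beta) = q^\beta\, \sM(\lambda-\Delta\beta).
$$
On the other hand, Lemma \ref{wall}, equation \eqref{expD} and Step 2 give
$$
Z(F) = \exp(\partial_\lambda)\Big( I\big(\Quot(N)^\vee\big) \Big) = \exp(\partial_\lambda) \Big( \sum_\beta e\big(\Quot(N,\beta^*)\big)\, q^\beta \Big).
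$$
The last two formulae prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Complete a 2-term resolution of $\F$ at $p \in X$. This gives data \eqref{data} with $\lambda = [\F]|_p$, where $N$ is the completion of $\sExt^1(\F,\O_\X)$. Let $Q$ be a quotient of $N$ of class $\beta^*$. By local duality $Q^D \cong Q^\vee \otimes \omega^{-1}$, so $Q^D$ and $Q^\vee$ have the same class in $\Gamma$. By Lemma \ref{Mlemma}, $\sM(Q^D) = \sM_p(\Delta\beta)$. Setting $w(\alpha) = q^{\alpha^D}/\sM(\alpha^D)$, we can therefore write Theorem \ref{local} as
$$
Z_p(\F) = \sM_p([\F]|_p)\; Z^w_p\big(\sExt^1(\F,\O_\X)\big).
$$
Take logarithms and integrate over $X$. Lemma \ref{euler} and \eqref{Mlocal} give \eqref{maineq}. If $\F$ is reflexive, then $\sExt^1(\F,\O_\X)$ has finite length and the sum is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(1)]
Work at a point $p$. Since $\omega\gamma=\gamma$, the character of $\gamma$ vanishes on all $g$ with $\det(g|V) \neq 1$. The character of $\Delta$ is $g \mapsto \det(1-g|V)$, which by assumption vanishes on all the other $g$. So $\langle\Delta\mu,\gamma\rangle=0$ for every $\mu$. Hence $\partial_{\Delta\beta}=0$ and $\sM_p(\Delta\beta)=1$. Now use Lemma \ref{Mlemma}.
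\end{proof}

\section{The converse}

In this section we prove Theorems \ref{varieties} and \ref{sharp}.

\subsection{A formula for any local ring}
Without Lemma \ref{serre} there is still a formula, but its weights depend on the quotient itself and not only on its class.

\begin{proposition} \label{universal}
For any $A$, $G$ and colouring, there is a function $W$ on $\T$ with constructible coefficients, of the form
\begin{equation} \label{W}
W(Q) = q^{[Q]} \Big( 1 - \sum_\sigma \delta(Q,\sigma)\, q_\sigma + \text{terms of order} \geq 2 \Big),
\end{equation}
such that for all data \eqref{data}
$$
Z(F) = \sM(\lambda) \int_{[N \twoheadrightarrow Q] \in \Quot(N)} W(Q^\vee)\, de .
$$
\end{proposition}
\begin{proof}
By Lemma \ref{wall} and \eqref{expD}, we have $\Quot(F) = m_\lambda * \exp(\cD_0)(s_\lambda(\Quot(N)^\vee))$, where $\cD_0 = \{\epsilon,\cdot\}$. Define $\psi_0(Q) = q^{[Q]}$ and $\psi_{k+1}(Q') = \int_{Q \in \epsilon} b_{\psi_k}(Q,Q')$. Lemma \ref{bracket} gives $I(\cD_0^k u) = \int_u \psi_k$ for all regular $u$. By induction, $\psi_k(Q)$ is $q^{[Q]}$ times a series of order $\geq k$. So the formula holds with $W = \sum_k \psi_k/k!$. For irreducible $\sigma$, the stack $\T_\sigma$ is a point with stabilizer $\C^*$, so $\epsilon_\sigma$ is the class of a point. This gives \eqref{W}.
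\end{proof}

\begin{lemma} \label{numerical}
Suppose there are series $w_\beta$ such that
$$
\int_{\Quot(N)} W(Q^\vee)\, de = \sum_\beta e\big(\Quot(N,\beta^*)\big)\, w_\beta
$$
for all finite length modules $N$. Let $\theta$ be the sum of the irreducible representations of one colour. Then $\delta(Q,\theta)$ depends only on $[Q]$.
\end{lemma}
\begin{proof}
Every quotient of $N$, other than $N$ itself, has smaller length. So induction on the length gives $W(N^\vee) = w_{[N^\vee]}$ for all $N$. Now compare the linear terms in \eqref{W}.
\end{proof}

\subsection{Test modules}
Let $G$ be trivial, and put $T = V^*$ and $d = \dim V$. For a plane $\Pi \in \Gr(2,T)$, let $B_\Pi$ be the quotient of $A/\m^2$ by $\Pi^\perp \subset V$. It has length 3. Let $c(\Pi)$ be the rank of the restriction map
$$
\ker(S^2V \to \m^2/\m^3) \longrightarrow S^2\Pi^* .
$$

\begin{lemma} \label{classify}
Let $G$ be trivial.
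\begin{enumerate}
\item We have $\delta(B_\Pi,\C) = d-3+c(\Pi)$.
\item Suppose $A$ has positive depth and $\delta(Q,\C)$ depends only on $\dim Q$. Then $A$ is as in case \textup{(a)} or \textup{(b)}.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite length module $Q$ and a proper ideal $J$ of finite colength, we have
\begin{equation} \label{tformulas}
t(\C,Q) = \dim Q - \hom(\m,Q), \qquad t(A/J,\C) = 1 - \dim J/\m J .
\end{equation}
We also use the following observation.
\begin{equation} \label{obs}
\text{If } \m/J \text{ is not principal, every map } f : \m \to A/J \text{ lands in } \m/J .
\end{equation}
Indeed, if $f(x)$ is a unit, then the identity $yf(x) = xf(y)$ shows that $x$ generates $\m/J$.

(1) Write $B_\Pi = A/J$. By \eqref{obs}, $\Hom(\m,B_\Pi) = \Hom_\C(V,\Pi^*)$, so $t(\C,B_\Pi) = 3-2d$. Next, $\dim J/\m^2 = d-2$ and $\dim \m^2/\m J = 3-c(\Pi)$. So $t(B_\Pi,\C) = c(\Pi)-d$.

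(2) Comparing $Q$ with $\C^{\dim Q}$ shows that $\delta(Q,\C)=0$ for all $Q$. If $d \leq 1$, then $A \cong \C[\![x]\!]$ because its depth is positive. If $d \geq 2$, part (1) leaves two possibilities.

The first is $d=2$ and $c=1$. Then $A = \C[\![x,y]\!]/J$, where $J$ contains an element of order 2. Since $A$ has positive depth, all associated primes of $J$ have height 1, so $J$ is principal. By Weierstrass preparation and completing the square, we are in case (b).

The second is $d=3$. Write $A = S/J$, where $S = \C[\![x,y,z]\!]$ has maximal ideal $\n$. Suppose $J \neq 0$. Let $k \geq 2$ be maximal with $J \subset \n^k$, and consider the $A$-module $Q = S/\n^k$. By \eqref{obs} for $S$, every $S$-linear map $\n \to Q$ lands in $\n Q$. It therefore kills $\n^k \supset J$. By \eqref{tformulas}, $t(\C,Q)$ is the same over $A$ as over $S$. On the other hand, over $A$ we have
$$
t(Q,\C) = 1 - \dim \n^k/(\n^{k+1}+J),
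$$
which is strictly larger than its value over $S$. Over $S$ we have $\delta(Q,\C)=0$ by Lemma \ref{serre}. So $\delta(Q,\C)>0$ over $A$, a contradiction. Hence $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{local} shows that (2) implies (1). Assume (1). Let $N$ be a finite length module. Since $\Hom_A(N,A)=0$, the dual of an equivariant free presentation of $N$ is injective. Its cokernel $F$ satisfies $\Ext^1_A(F,A) \cong N$. By Proposition \ref{universal}, the hypothesis of Lemma \ref{numerical} holds. So for each colour, $\delta(Q,\theta)$ depends only on $[Q]$.

Let $Q_0$ be a non-equivariant $A$-module of finite length, and let $Q = (A \rtimes G) \otimes_A Q_0$. Its class is $\dim Q_0$ times the regular representation. Induction is exact, and it is both left and right adjoint to restriction. Therefore
$$
\delta(Q,\theta) = \dim\theta \cdot \delta(Q_0,\C),
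$$
where the right hand side is computed over $A$. Since $\dim A \geq 2$, Lemma \ref{classify}(2) gives $A \cong \C[\![x,y,z]\!]$.

It remains to show that $\xi := \theta\omega^{-1}-\theta$ is zero. For a representation $\rho$, the sequence $0 \to \m\otimes\rho \to A\otimes\rho \to \rho \to 0$ gives
$$
t(\rho,Q) = \big\langle \rho, [Q]-[\Hom_A(\m,Q)] \big\rangle .
$$
By Lemma \ref{serre}, $t(Q,\theta) - t(\theta\omega^{-1},Q)$ depends only on $[Q]$. We conclude that $\langle\xi,[\Hom_A(\m,Q)]\rangle$ depends only on $[Q]$. Comparing $Q$ with the semisimple module of the same class, we see that $\xi$ is orthogonal to all the elements
$$
\kappa(Q) := V^*[Q] - [\Hom_A(\m,Q)] \in R(G).
$$
These span an ideal, because $\kappa(Q\otimes\rho) = \kappa(Q)\rho$.

By \eqref{obs}, $\Hom_A(\m,A/\m^2) = V^*\otimes V$, so $\kappa(A/\m^2) = V^*$. A map $\m \to \m/\m^3$ induces an endomorphism $f$ of $V$ with $vf(v') = v'f(v)$ in $S^2V$ for all $v,v' \in V$. Such an $f$ is a scalar, and all scalars occur. Hence $[\Hom_A(\m,\m/\m^3)] = 1 + V^* S^2V$, and $\kappa(\m/\m^3) = V^*V-1$. The ideal thus contains 1, and $\xi=0$.
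\end{proof}

\begin{proof}[Proof of Theorem \ref{varieties}(1)]
If $X$ is one of the listed varieties, each completed local ring is as in case (a) or (b) with $G$ trivial. So $\Delta=0$, and \eqref{GKeq} follows from Theorem \ref{local} and Lemma \ref{euler}.

Conversely, suppose \eqref{GKeq} always holds. Let $N$ be a finite length sheaf supported at $p \in X$. Dualize a locally free presentation of $N$ and let $\F$ be the cokernel. It has homological dimension $\leq 1$, it is locally free away from $p$, and $\sExt^1(\F,\O_X) \cong N$. By Lemma \ref{euler}, equation \eqref{GKeq} for $\F$ reduces to $Z_p(\F) = Z_p(\O_X)^r Z_p(N)$. By Proposition \ref{universal}, Lemma \ref{numerical} applies to $\widehat{\O}_{X,p}$ with $w_n=q^n$. By Lemma \ref{classify}(2), this ring is as in case (a) or (b). Since $X$ is integral and $p$ is arbitrary, $X$ is on the list.
\end{proof}

\subsection{The first error term}

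\begin{proposition} \label{error}
Let $G$ be trivial, and let $F,N$ be as in \eqref{data} with $\lambda = r \geq 0$. Then
$$
Z(F) - Z(A)^r Z(N) = q^4 \int_{\Gr(2,T)} h_F(\Pi)\, \big(d-3+c(\Pi)\big)\, de + O(q^5),
$$
where $h_F(\Pi) := \hom(F,B_\Pi^\vee) - \hom(F,B_\Pi)$.
\end{proposition}
\begin{proof}
Put $u = \Hom(F,\cdot)$ and $v = 1_\T^{-1}$. By Lemma \ref{wall}, $u = \Hom(A^r \oplus N,\cdot)^\vee$. By \eqref{reineke}, the left hand side is the value at $z=1$ of $P(u*v-v*u)$. We compute the contributions of the commutators $[u_a,v_b]$ of graded pieces, for $a,b \geq 1$ and $a+b \leq 4$. For schemes $U,U'$, equation \eqref{product} gives
\begin{equation} \label{Pcomm}
P\big([U]*[U']-[U']*[U]\big) = \sum_S P([S]) \big( z^{-2t(Q',Q)} - z^{-2t(Q,Q')} \big).
\end{equation}
Since $t(Q,Q') = t(Q'^\vee,Q^\vee)$, pairs of self-dual modules contribute zero.

All modules of length $\leq 2$ are self-dual, so only $(a,b) = (1,3)$ and $(3,1)$ remain. The anti-automorphism $(\cdot)^\vee$ preserves $P$ and fixes both $u_1$ and $v_3$. Hence $P([u_1,v_3])$ equals its own negative and vanishes.

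Now let $Q$ have length 3. If $Q/\m Q$ and the socle both have dimension $\geq 2$, then the socle is not contained in $\m Q$. In that case $\C$ is a direct summand, and $Q$ is self-dual. If both have dimension 1, then $Q$ is a Gorenstein quotient of $A$ and is again self-dual. The remaining modules are the $B_\Pi$ and the $B_\Pi^\vee$.

The Grassmannian $\Gr(2,T)$ parametrizes the modules $B_\Pi$ together with a generator. The generators form the complement of a rank 2 subbundle in a rank 3 bundle. So the locus of the $B_\Pi$ in $\T$ has class $[\Gr(2,T)]/(\LL^3-\LL^2)$, and dually for the $B_\Pi^\vee$. Also, $v_1$ is $-(\LL-1)^{-1}$ times the class of the point $\C$. Choose a stratification $\Gr(2,T) = \bigsqcup S$ on which the exponents below are constant. By \eqref{Pcomm}, $P([u_3,v_1])$ equals
$$
q^4 \sum_S P_S(z)\, \frac{\big(z^{2\hom(F,B_\Pi^\vee)} - z^{2\hom(F,B_\Pi)}\big) \big(z^{-2t(\C,B_\Pi)} - z^{-2t(B_\Pi,\C)}\big)}{z^4\,(z^2-1)^2},
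$$
where $P_S(z)$ is the virtual Poincar\'e polynomial of $S$. At $z=1$ the fraction becomes $h_F(\Pi)\,\delta(B_\Pi,\C)$. Lemma \ref{classify}(1) completes the proof.
\end{proof}

Theorem \ref{varieties}(2) follows from this proposition and Lemma \ref{euler}.

Suppose $F$ is the cokernel of a column $(f_1,\ldots,f_k) : A \to A^k$ with entries in $\m$. Then $\hom(F,Q) = k \dim Q - \dim \sum_i f_iQ$. Let $j$ be the rank of $(df_1,\ldots,df_k)$ on $\Pi$. The space $\sum_i f_iQ$ has dimension $j$ for $Q=B_\Pi$, and dimension $\min(j,1)$ for $Q=B_\Pi^\vee$. Therefore
\begin{equation} \label{column}
h_F(\Pi) = \begin{cases} 1 & \text{if } j=2, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{varieties}(3)]
Let $p$ be a singular point of $X$ and let $A = \widehat{\O}_{X,p}$. Then $d \geq 4$, so the constructible function $\varphi(\Pi) := d-3+c(\Pi)$ is positive. An Euler integral of a positive function can vanish, so we use a Radon inversion in the style of \cite{Sch}. For a subspace $K \subset T$ of codimension 2, put
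$$
\widehat\varphi(K) := \int_{\{\Pi \,:\, \Pi \cap K = 0\}} \varphi\, de .
$$
Fix a plane $\Pi_0$. Its complements form an affine space. If $\Pi \neq \Pi_0$, choose a basis of $T$ in which both are coordinate planes. The diagonal torus has no fixed point on the space of their common complements, so this space has Euler characteristic 0. Hence
$$
\int_{\{K \,:\, \Pi_0 \cap K = 0\}} \widehat\varphi\, de = \varphi(\Pi_0) \neq 0,
$$
and we can choose $K$ with $\widehat\varphi(K) \neq 0$.

Embed $X$ in a projective space. Consider triples of quadrics $(f_1,f_2,f_3)$ which vanish at $p$ and have prescribed differentials on $T$, chosen so that $df_3=0$ and $\ker df_1 \cap \ker df_2 = K$. These triples form an affine space. Quadrics singular at $p$ have no other common zero, so vanishing at a given point of $X \setminus \{p\}$ is a condition of codimension 3. Hence a general triple has finitely many common zeros on $X$, and all of them except $p$ are smooth points. Define $\cR$ by
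$$
0 \longrightarrow \O_X(-2) \xrightarrow{(f_1,f_2,f_3)} \O_X^{\oplus 3} \longrightarrow \cR \longrightarrow 0 .
$$
Since $X$ is Cohen--Macaulay, the Koszul complex identifies $\cR$ with the kernel of a map $\O_X(2)^{\oplus 3} \to \O_X(4)$. So $\cR$ is reflexive of rank 2.

At each point other than $p$, either $X$ is smooth or $\cR$ is locally free, so the punctual version of \eqref{GKeq} holds there. By Lemma \ref{euler}, Proposition \ref{error} and \eqref{column}, the two sides of \eqref{GKeq} for $\cR$ differ by $\widehat\varphi(K)\,q^4 + O(q^5)$.
\end{proof}

\section{Toric calculation} \label{toric}

Suppose $G$ is abelian in case (a). We may assume that it acts diagonally, so that it commutes with the torus $\C^{*3}$. For a character $\sigma$, the torus fixed quotients of $A \otimes \sigma$ are indexed by 3D partitions. So $\sM(\sigma)$ counts 3D partitions in which the box $x^ay^bz^c$ is coloured by its character times $\sigma$. Such series were studied by B.~Young \cite{You}, who found product formulae in the hard Lefschetz case. We do not claim a closed formula for $\sM$ in general.

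\begin{proof}[Proof of Corollary \ref{cor}(2)]
At $p \in X_m$, every $q_\sigma$ specializes to $q^{1/m}$. Hence $\sM_p(\lambda)$ specializes to $M(q^{1/m})^{\dim\lambda}$. The virtual dimension of $[\F]|_p$ is $r$ and that of $\Delta\beta$ is 0. Since $\deg\alpha^D = \deg\alpha$, the result follows from Theorem \ref{main} and Lemma \ref{Mlemma}.
\end{proof}

We end with three local examples. In each, $F$ is the cokernel of the column of coordinates $A \to A \otimes V^*$, so that $N = \C$.

First let $G = \mu_3$ act on the three coordinates by a faithful character $\chi$. Then $\lambda = 3\chi^2-1$ and $\Delta = 3\chi^2-3\chi$. Write $q_i = q_{\chi^i}$ and $\sM_i = \sM(\chi^i) = 1 + q_i + 3q_iq_{i+1} + \cdots$, with indices modulo 3. For the rank 2 reflexive module $F$, Theorem \ref{local} reads
$$
Z(F) = \frac{\sM_2^3 + q_0\,\sM_1^3}{\sM_0} = 1 + 3q_2 + 3q_2^2 + 6q_0q_2 + \cdots .
$$
The coefficient 6 is the Euler characteristic of the flag variety of $\C^3$, which parametrizes the cyclic quotients of length 2. Dropping the factor $\sM(\Delta\beta)^{-1}$ would give $(1+q_0)\sM_2^3/\sM_0$, in which this coefficient is 9.

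Next let $G$ be trivial and let $A$ be regular of dimension $d$. Proposition \ref{error} and \eqref{column} give
$$
Z(F) = Z(A)^{d-1}(1+q) + (d-3)\binom{d}{2} q^4 + O(q^5).
$$
For $d=2$ we have $F \cong \m$. Counting monomial ideals confirms that the error is $p(5)-p(4)-p(3) = -1$, where $p(n)$ is the number of partitions of $n$.

Finally let $G$ be trivial and $A = \C[\![x,y]\!]/(xy)$. Then $F$ is the quotient of the ideal $(x,y) \subset \C[\![x,y]\!]$ by $(x^2y,xy^2)$. Counting monomial quotients gives
$$
Z(A) = \frac{1-q+q^2}{(1-q)^2}, \qquad Z(F) = \frac{1+q^3}{(1-q)^2} = Z(A)\,(1+q),
$$
as Theorem \ref{local} predicts for a double point.

\end{document}
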